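\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Oz}{Oz}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}

\title{\textbf{Ozone groups and centers of PI down-up algebras
from one cyclic action}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
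\maketitle

\begin{abstract}
\noindent
G\'omez, Su\'arez and Venegas determined the ozone group and the center of
every noetherian PI graded down-up algebra, together with the Gorenstein,
regularity and Calabi--Yau criteria. We give a short proof of their two main
theorems in full. The algebra contains a commutative subring $C$ on which
conjugation by a generator induces a cyclic group $G$. The center is $C^G$,
and the fixed ring of the ozone group is $C^H$ for a subgroup $H$. Galois
theory of fields then gives the groups and the ranks, and a single socle
computation decides the Gorenstein property of both rings.
\end{abstract}

\section{Introduction}

The graded down-up algebras of Benkart and Roby \cite{BR} are the algebras
$A(\alpha,\beta)=\K\langle x,y\rangle/(r_1,r_2)$, where
\begin{align*}
r_1&=y^{2}x-\alpha yxy-\beta xy^{2}, &
r_2&=yx^{2}-\alpha xyx-\beta x^{2}y .
\end{align*}
Let $\omega_1,\omega_2$ be the zeros of $X^2-\alpha X-\beta$, and set
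$\Omega_i=yx-\omega_ixy$. The algebra is noetherian precisely when
$\beta\neq0$ \cite{KMP}, and is both noetherian and PI precisely when
$\omega_1,\omega_2$ are distinct roots of unity \cite[Theorem~2.4]{CLP}.
With $z=\Omega_1$ as a third generator it becomes Gaddis's two-parameter
quantum Heisenberg algebra \cite{Ga},
\begin{align*}
\mathcal H_{p,q}&=\K\langle x,y,z\rangle/(zx-p^{-1}xz,\ zy-pyz,\ yx-qxy-z),
& q&=\omega_1,\quad p=\omega_2^{-1}.
\end{align*}

For an algebra $A$ with center $Z$, the automorphisms that restrict to the
identity on $Z$ form the ozone group $\Oz(A)$ of Chan, Gaddis, Won and Zhang
\cite{CGWZ1,CGWZ2}. These authors treated $A(0,\pm1)$ and asked about the
other PI down-up algebras. G\'omez, Su\'arez and Venegas \cite{GSV} answered
with the two theorems below. We write
\begin{align*}
n_i&=\ord(\omega_i), & \ell&=\lcm(n_1,n_2), & h&=\gcd(n_1,n_2), &
t&=\ord(\omega_1\omega_2^{-1}),
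\end{align*}
and $\Gal(B/Z)$ denotes the group of $Z$-algebra automorphisms of $B$.

\begin{theoremA}
Suppose that $A=A(\alpha,\beta)$ is noetherian and PI, and let $Z$ be its
center.
\begin{enumerate}[\rm (i)]
\item $\Oz(A)\cong\mu_\ell\times\mu_{\ell/t}$. The conjugations by $\Omega_1$
and $\Omega_2$ generate the first factor. The element $x^t$ is normal, and
conjugation by it generates the second {\rm(Theorem~\ref{thm:oz})}.
\item The fixed ring $A^{\Oz(A)}$ is commutative and lies strictly between
$Z$ and $A$. It has rank $t$ over $Z$, and $A$ has rank $\ell^2/t$ over it
{\rm(Proposition~\ref{prop:fixed})}.
\item The group $\Gal(A^{\Oz(A)}/Z)$ is cyclic of order $t$ and has $Z$ as
its ring of invariants. Only its identity element extends to an automorphism
of $A$ {\rm(Proposition~\ref{prop:fixed})}.
\item For $A^{\Oz(A)}$, being a complete intersection and being Gorenstein
are both equivalent to $\ell/t\in\{1,2\}$
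{\rm(Corollary~\ref{cor:fixedgor})}.
\item The Calabi--Yau property holds for $A$ exactly when
$\omega_1\omega_2=1$, or equivalently $\beta=-1$
{\rm(Proposition~\ref{prop:CY})}.
\end{enumerate}
\end{theoremA}

\begin{theoremB}
Keep the hypotheses of Theorem~A.
\begin{enumerate}[\rm (i)]
\item The assignment $U\mapsto x^\ell$, $V\mapsto y^\ell$ gives an isomorphism
$R[U,V]/(UV-F)\cong Z$. Here $R$ is the ring of invariants of $\mu_\ell$
acting diagonally on $\K[\Omega_1,\Omega_2]$, and
$F=c\,(\Omega_2^t-\Omega_1^t)^{\ell/t}$ with $c\in\K^\times$. Thus $Z$ is a
hypersurface over a cyclic quotient surface singularity. It is a
three-dimensional Cohen--Macaulay domain
{\rm(Proposition~\ref{prop:center}, Corollary~\ref{cor:Zgor})}.
\item The ring $Z$ is regular exactly when $\omega_1=1$ or $\omega_2=1$, or
equivalently $\alpha+\beta=1$ {\rm(Corollary~\ref{cor:regular})}.
\item For $Z$, being a complete intersection and being Gorenstein are both
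equivalent to $\omega_1^{n_1/h}\omega_2^{n_2/h}=1$
{\rm(Corollary~\ref{cor:Zgor})}.
\end{enumerate}
\end{theoremB}

The proof in \cite{GSV}, the only earlier one we know, starts by computing
the center in each bidegree with $(p,q)$-numbers and studying the lattice of
central exponents. The ozone group comes from this lattice and
\cite[Corollary~4.7]{CGWZ2}, or from a classification of normal elements.
The remaining statements use the PI degree and Posner's theorem, a count of
Hilbert basis elements, Watanabe's theorem with flat descent, homological
determinants, and a quoted formula for the Nakayama automorphism.

Our proof dispenses with these steps. Conjugation by $x$ acts on the plane
$\K\Omega_1\oplus\K\Omega_2$ with eigenvalues $\omega_2,\omega_1$, and so
generates a cyclic group $G$ of order $\ell$. Let $H$ be the subgroup of
scalar matrices in $G$; its index is $t$. For the commutative ring
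$C=\K[\Omega_1,\Omega_2,x^\ell,y^\ell]$ we show that
\begin{align*}
Z=C^G\ \subset\ A^{\Oz(A)}=C^H\ \subseteq\ C\ \subset\ A .
\end{align*}
The factor $\mu_{\ell/t}$ of the ozone group is $H$, and the Galois group in
Theorem~A(iii) is $G/H$. Theorems~A(iv) and~B(iii) become two cases of one
proposition, which is proved by exhibiting two monomials in a socle.

Several ingredients are due to others. Noetherian down-up algebras are
generalized Weyl algebras in the sense of Bavula \cite{Ba}, by \cite{KMP,Ku},
and their embedding in a skew Laurent ring is in \cite{CM}. Generators of the
center were found by Zhao \cite{Zh} and, in the form used here, by Kulkarni
\cite[2.0.1]{Ku}. The product formula for $x^ky^k$ is
\cite[Lemma~8.1]{KKZ}. Extreme homogeneous components are used in
\cite[Lemma~1.9]{CGWZ2} together with the Skolem--Noether theorem; we apply
them directly to the equation $\varphi(x)^\ell=x^\ell$. Rubiano
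\cite[proof of Theorem~3.4]{Ru} uses Artin's theorem to recognize ozone
automorphisms in another family. That $Z$ and $A^{\Oz(A)}$ have parallel
presentations is observed in \cite[Proposition~4.9]{GSV}, and the change of
variables in Proposition~\ref{prop:gor} is the usual removal of
pseudo-reflections, also made in \cite{GSV}. Theorem~A(v) goes back to Chouhy
and Solotar \cite{CS}, and our proof of it is a condensed form of their
computation with a bimodule resolution. What we contribute is the deduction
of the other statements from the pair $H\subset G$, with one elementary
argument for both Gorenstein criteria.

Apart from the noetherian PI criterion above, which only translates the
hypothesis, we quote nothing but textbook algebra and, for Theorem~A(v), the
general facts on Artin--Schelter regularity stated in
Subsection~\ref{sec:CY}. No result of \cite{GSV} is used.

Section~\ref{sec:setup} embeds $A$ in a skew Laurent ring. Theorem~B is
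proved in Section~\ref{sec:center} and Theorem~A in Section~\ref{sec:ozone}.
The base field $\K$ is algebraically closed, of characteristic zero.

\section{Graded down-up algebras inside a skew Laurent ring}\label{sec:setup}

From here on $\omega_1,\omega_2$ are distinct roots of unity,
$A=A(\alpha,\beta)$, and $e=\ell/t$. (The criterion of \cite{CLP} is stated
over $\mathbb C$. It holds over $\K$ because $\mathbb Q(\alpha,\beta)$ embeds
in $\mathbb C$ and the PI property is unaffected by field extension.)
Since $\alpha=\omega_1+\omega_2$ and $\beta=-\omega_1\omega_2$, in the free
algebra we have
\begin{equation}\label{eq:rel}
\begin{aligned}
r_1&=y\Omega_1-\omega_2\Omega_1y=y\Omega_2-\omega_1\Omega_2y,\\
r_2&=\Omega_1x-\omega_2x\Omega_1=\Omega_2x-\omega_1x\Omega_2 .
\end{aligned}
\end{equation}
In particular $A\cong\mathcal H_{p,q}$ as claimed in the introduction.

On the polynomial ring $P=\K[z,\theta]$ define an automorphism $\sigma$ and
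an element $w$ by
\begin{align*}
\sigma(z)&=\omega_2z, & \sigma(\theta)&=\omega_1\theta, &
w&=\frac{\theta-z}{\omega_1-\omega_2}.
\end{align*}
Let $T=\bigoplus_{i\in\Z}x^iP$ be the skew Laurent ring with $fx=x\sigma(f)$
for $f\in P$. It is a domain. In $A$, put $v_i=x^i$ and $v_{-i}=y^i$ for
$i\geq0$.

\begin{lemma}\label{lem:embed}
There is an embedding $A\subseteq T$ with $x\mapsto x$ and $y\mapsto x^{-1}w$.
Under it $\Omega_1=z$, $\Omega_2=\theta$, and
\begin{align*}
A=\bigoplus_{i\in\Z}v_iP,\qquad v_iP\subseteq x^iP .
\end{align*}
\end{lemma}

\begin{proof}
The element $y'=x^{-1}w$ satisfies $xy'=w$, $y'x=\sigma(w)$ and
$y'f=\sigma(f)y'$ for $f\in P$. Also $\sigma(w)-\omega_1w=z$ and
$\sigma(w)-\omega_2w=\theta$. By \eqref{eq:rel} we get a homomorphism
$A\to T$ with $y\mapsto y'$, $\Omega_1\mapsto z$ and $\Omega_2\mapsto\theta$.

In $A$, the element $\Omega_1$ commutes with $xy$ by \eqref{eq:rel}, hence
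with $\Omega_2=\Omega_1+(\omega_1-\omega_2)xy$. So
$P'=\K[\Omega_1,\Omega_2]$ is commutative, contains $xy$ and $yx$, and maps
isomorphically onto $P$. Moreover $xP'=P'x$ and $yP'=P'y$. It follows that
$\sum_iv_iP'$ is stable under left multiplication by $x$ and $y$, so it is
all of $A$. As $T$ is a domain, $v_iP'$ maps injectively into $x^iP$, and
these subspaces of $T$ are independent.
\end{proof}

The group $G=\langle\sigma\rangle$ has order $\ell$. Call an automorphism of
$P$ \emph{the scalar $\lambda$} if it multiplies both $z$ and $\theta$ by
$\lambda$. Then $\sigma^k$ is a scalar exactly when $t\mid k$. Hence the
scalars in $G$ form the subgroup
\begin{align}\label{eq:H}
H=\langle\sigma^t\rangle=\langle\omega_1^t\rangle=\mu_e ,
\end{align}
of order $e$ and index $t$.

For a module $M$ over a commutative domain $D$, the rank $\rk_DM$ is the
dimension of $M\otimes_D\Frac D$. We use Artin's theorem in the following
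form.

\begin{lemma}\label{lem:artin}
Let a finite group $\Gamma$ act faithfully on a commutative domain $D$. Then
$D$ has rank $|\Gamma|$ over $D^\Gamma$, and every automorphism of $D$ that
fixes $D^\Gamma$ pointwise belongs to $\Gamma$.
\end{lemma}

\begin{proof}
Multiplying a denominator by its other conjugates makes it invariant. So
$\Frac D=D\otimes_{D^\Gamma}\Frac(D^\Gamma)$ and
$(\Frac D)^\Gamma=\Frac(D^\Gamma)$. By Artin's theorem $\Frac D$ is Galois
over this field, with group $\Gamma$.
\end{proof}

\section{The center of \texorpdfstring{$\mathcal H_{p,q}$}{Hpq}}
\label{sec:center}

\subsection{A presentation of the rings of invariants}

\begin{proposition}\label{prop:center}
The elements $x^\ell$ and $y^\ell$ are central, and their product is
$F=c\,(\theta^t-z^t)^e\in P^G$ for some $c\in\K^\times$. Conjugation by $x$
extends the action of $G$ to the commutative domain
\begin{align*}
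C=P[x^\ell,y^\ell]=\bigoplus_{\ell\mid i}v_iP ,
\end{align*}
and $Z=C^G$. For every subgroup $N\subseteq G$, sending $U\mapsto x^\ell$ and
$V\mapsto y^\ell$ gives
\begin{align*}
P^N[U,V]/(UV-F)\cong C^N .
\end{align*}
\end{proposition}

\begin{proof}
Since $\sigma^\ell=1$, the element $x^\ell$ is central in $T$. Moving the
factors $x^{-1}$ to the left in $(x^{-1}w)^\ell$ gives
\begin{align*}
y^\ell=x^{-\ell}F,\qquad F=\prod_{i=0}^{\ell-1}\sigma^{-i}(w).
\end{align*}
Thus $F$ is $G$-invariant and $y^\ell$ is central too. Up to a nonzero
constant, $\sigma^{-i}(w)$ is $\theta-(\omega_1/\omega_2)^iz$, and
$(\omega_1/\omega_2)^i$ takes each value in $\mu_t$ exactly $e$ times. This
gives the formula for $F$.

We have $fv_i=v_i\sigma^i(f)$ for $f\in P$, so $C$ is the centralizer of $P$
in $A$. Conjugation $s\mapsto x^{-1}sx$ acts as $\sigma$ on $P$ and fixes
$x^\ell$ and $y^\ell$. An element of $A$ is central when it commutes with $P$
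and $x$, because $y=x^{-1}w$. Hence $Z=C^G$.

Finally, $C^N$ is free over $P^N$ on $1,x^{\ell k},y^{\ell k}$ $(k\geq1)$,
while $1,U^k,V^k$ $(k\geq1)$ span $P^N[U,V]/(UV-F)$ over $P^N$. So the
natural map is bijective.
\end{proof}

\subsection{The Gorenstein property}

We recall three standard facts \cite[Sections~2.1, 3.1 and~3.2]{BH}. A
noetherian local ring is Cohen--Macaulay, or Gorenstein, if and only if its
quotient by a regular sequence in the maximal ideal is. An artinian local
Gorenstein ring has a one-dimensional socle. Regular rings and complete
intersections are Gorenstein.

\begin{proposition}\label{prop:gor}
Let $N=\langle g\rangle\subseteq G$, where $g(\theta)=\xi_1\theta$ and
$g(z)=\xi_2z$. Put $m_i=\ord(\xi_i)$ and $d=\gcd(m_1,m_2)$. Then $C^N$ is
Cohen--Macaulay of dimension three, and the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $C^N$ is a complete intersection;
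\item $C^N$ is Gorenstein;
\item $\xi_1^{m_1/d}\xi_2^{m_2/d}=1$.
\end{enumerate}
When they hold, there is a polynomial $\widetilde F(X_1,X_2,W)$ without
constant term such that
\begin{align}\label{eq:ci}
C^N\cong\K[X_1,X_2,W,U,V]/(W^d-X_1X_2,\ UV-\widetilde F).
\end{align}
\end{proposition}

\begin{proof}
The ring $P^N$ is spanned by monomials. If $\theta^iz^j$ is invariant, then
the order of $\xi_1^i=\xi_2^{-j}$ divides $d$, so $m_1/d$ divides $i$ and
$m_2/d$ divides $j$. Thus
\begin{align*}
P^N\subseteq\K[X,Y],\qquad X=\theta^{m_1/d},\quad Y=z^{m_2/d}.
\end{align*}
Now $g$ multiplies $X$ and $Y$ by primitive $d$-th roots of unity, and (c)
says that $XY$ is invariant. Let $\mathcal M$ be the set of invariant
monomials $X^iY^j$ with $0\leq i,j<d$. It is a basis of $P^N$ over
$\K[X^d,Y^d]$. Because the two roots are primitive, \emph{each value of $i$
occurs exactly once in $\mathcal M$, and so does each value of $j$.}

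The domain $S=P^N[U,V]$ is free of finite rank over the polynomial ring
$\K[X^d,Y^d,U,V]$. So $S$ is Cohen--Macaulay of dimension four, and
$X^d,Y^d,U,V$ is a regular sequence in it. Therefore $C^N\cong S/(UV-F)$ is
Cohen--Macaulay of dimension three.

(b)$\Rightarrow$(c). Localize at the maximal ideal of $S$ spanned by the
nonconstant monomials, which contains the nonzerodivisor $UV-F$. The
Gorenstein property passes from $C^N$ to this localization of $S$, and then
to the artinian local ring
\begin{align*}
\overline S=S/(X^d,Y^d,U,V),
\end{align*}
which has basis $\mathcal M$. Its maximal ideal is spanned by
$\mathcal M\setminus\{1\}$, and every member of that set has both exponents
positive. An invariant monomial with an exponent $\geq d$ is zero in
$\overline S$. Hence the member of $\mathcal M$ with $i=d-1$ lies in the
socle, and so does the member with $j=d-1$. The socle is one-dimensional, so
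these two monomials coincide. Thus $(XY)^{d-1}$ is invariant. Since $(XY)^d$
is invariant as well, so is $XY$.

(c)$\Rightarrow$(a). Here $\mathcal M=\{(XY)^i:0\leq i<d\}$. So
$P^N\cong\K[X_1,X_2,W]/(W^d-X_1X_2)$, where $X_1,X_2,W$ correspond to
$X^d,Y^d,XY$. Lifting $F$ gives \eqref{eq:ci}. The two equations form a
regular sequence, since the first defines the domain $S$ and the second is
nonzero in $S$.

The implication (a)$\Rightarrow$(b) was recalled above.
\end{proof}

\begin{corollary}\label{cor:Zgor}
Parts {\rm(i)} and {\rm(iii)} of Theorem~B hold, with $R=P^G$.
\end{corollary}

\begin{proof}
Take $N=G\cong\mu_\ell$ and $g=\sigma$ in Propositions~\ref{prop:center}
and~\ref{prop:gor}. Then $\xi_i=\omega_i$, $m_i=n_i$ and $d=h$.
\end{proof}

\begin{example}
Let $\zeta$ have order $5$, and take $\omega_1=\zeta^2$ and
$\omega_2=\zeta^{-1}$, the example singled out in \cite{GSV}. For $N=G$ we
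find $\mathcal M=\{1,\theta z^2,\theta^2z^4,\theta^3z,\theta^4z^3\}$. The
monomials $\theta^4z^3$ and $\theta^2z^4$ both lie in the socle, so $Z$ is
not Gorenstein.
\end{example}

\subsection{When the center is regular}

\begin{corollary}\label{cor:regular}
The center is regular if and only if $n_1=1$ or $n_2=1$.
\end{corollary}

\begin{proof}
Suppose that $h\geq2$, so that $n_1,n_2\geq2$. If $Z$ were regular, it would
be Gorenstein and have the presentation \eqref{eq:ci} with $d=h$. The first
equation there has no linear term, so the tangent space at the origin would
have dimension at least four. This contradicts $\dim Z=3$.

Suppose that $h=1$. Then $t=\ell=n_1n_2$ and $P^G=\K[X,Y]$ with
$X=\theta^{n_1}$, $Y=z^{n_2}$. Hence
\begin{align*}
Z\cong\K[X,Y,U,V]/\bigl(UV-c(X^{n_2}-Y^{n_1})\bigr).
\end{align*}
This is singular at the origin if $n_1,n_2\geq2$. Otherwise the equation
eliminates $X$ or $Y$, and $Z$ is a polynomial ring.
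\end{proof}

Since $1$ is a zero of $X^2-\alpha X-\beta$ exactly when $\alpha+\beta=1$,
this completes the proof of Theorem~B.

\section{The ozone group of \texorpdfstring{$\mathcal H_{p,q}$}{Hpq}}
\label{sec:ozone}

The relations $r_1,r_2$ are homogeneous for the $\Z^2$-grading with
$\deg x=(1,0)$ and $\deg y=(0,1)$. So for $a,b\in\K^\times$ there is an
automorphism $\varphi_{a,b}$ of $A$ with $x\mapsto ax$ and $y\mapsto by$. It
acts on $P$ as the scalar $ab$. For a nonzero normal element $s$, let
$\eta_s$ be the conjugation defined by $us=s\,\eta_s(u)$ for $u\in A$.

\begin{theorem}\label{thm:oz}
We have $\Oz(A)=\{\varphi_{a,b}:a\in\mu_\ell,\ ab\in\mu_e\}$, and
$\varphi_{a,b}\mapsto(a,ab)$ identifies this group with
$\mu_\ell\times\mu_e$. The first factor is
$\langle\eta_z,\eta_\theta\rangle$. The element $x^t$ is normal, and the
second factor is $\langle\eta_{x^t}\rangle$.
\end{theorem}

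\begin{proof}
Let $\varphi\in\Oz(A)$, so that $\varphi(x)^\ell=x^\ell$. Order $\Z^2$
lexicographically. Since $A$ is a domain, the lowest and highest components
of $\varphi(x)^\ell$ are the $\ell$-th powers of those of $\varphi(x)$.
Hence $\varphi(x)$ is homogeneous of degree $(1,0)$, that is,
$\varphi(x)\in\K^\times x$. The same argument applies to $y$, so
$\varphi=\varphi_{a,b}$ for some $a,b$.

Now $\varphi_{a,b}$ fixes $Z=P^G[x^\ell,y^\ell]$ if and only if
$a^\ell=b^\ell=1$ and the scalar $ab$ fixes $P^G$. By Lemma~\ref{lem:artin}
the last condition means that this scalar lies in $G$, which by \eqref{eq:H}
means $ab\in\mu_e$. As $\mu_e\subseteq\mu_\ell$, the condition $b^\ell=1$
follows from the other two. This proves the first assertion.

By \eqref{eq:rel} the elements $z$ and $\theta$ are normal. So is $x^t$,
because
\begin{align*}
yx^t=x^{-1}wx^t=x^{t-1}\sigma^t(w)=\omega_1^t\,x^ty .
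\end{align*}
The same relations give
\begin{align*}
\eta_z=\varphi_{\omega_2^{-1},\omega_2},\qquad
\eta_\theta=\varphi_{\omega_1^{-1},\omega_1},\qquad
\eta_{x^t}=\varphi_{1,\omega_1^t}.
\end{align*}
These correspond to $(\omega_2^{-1},1)$, $(\omega_1^{-1},1)$ and
$(1,\omega_1^t)$. Finally $\langle\omega_1,\omega_2\rangle=\mu_\ell$, and
$\langle\omega_1^t\rangle=\mu_e$ by \eqref{eq:H}.
\end{proof}

\subsection{The fixed ring and its Galois group}

\begin{proposition}\label{prop:fixed}
We have $A^{\Oz(A)}=C^H$ and $\Gal(C^H/Z)=G/H$. Parts {\rm(ii)} and
{\rm(iii)} of Theorem~A hold.
\end{proposition}

\begin{proof}
The first factor of $\Oz(A)$ consists of the $\varphi_{a,a^{-1}}$ with
$a\in\mu_\ell$. Such a map multiplies $v_iP$ by $a^i$, so the fixed ring of
this factor is $C$. The second factor is generated by $\eta_{x^t}$, which
acts on $C$ as $\sigma^t$. Hence $A^{\Oz(A)}=C^H$, a commutative ring.

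By Lemma~\ref{lem:artin} for $H$ acting on $C$, the cyclic group $G/H$ of
order $t$ acts faithfully on $C^H$. Its ring of invariants is $C^G=Z$. The
same lemma, now for $G/H$, gives $\rk_ZC^H=t$ and $\Gal(C^H/Z)=G/H$. If an
element of this group extends to $A$, the extension fixes $Z$. It therefore
lies in $\Oz(A)$ and is the identity on $C^H$.

Inverting the central element $x^\ell$ turns $A$ into $T$ and $C$ into
$\bigoplus_{\ell\mid i}x^iP$. The former is free over the latter, on either
side, with basis $1,x,\dots,x^{\ell-1}$. Since $C$ has rank $|H|=e$ over
$C^H$, the rank of $A$ over $C^H$ is $\ell e=\ell^2/t$. Both ranks exceed
one, because $\ell\geq t>1$, so $Z\subsetneq C^H\subsetneq A$.
\end{proof}

\begin{corollary}\label{cor:fixedgor}
Part {\rm(iv)} of Theorem~A holds.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:gor} with $N=H$ and $g=\sigma^t$. Here
$\xi_1=\xi_2$ has order $m_1=m_2=d=e$. Condition (c) becomes $\xi_1^2=1$,
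which means $e\in\{1,2\}$.
\end{proof}

\subsection{The Calabi--Yau property}\label{sec:CY}

Write $E^i=\Ext^i_{A\otimes A^{\mathrm{op}}}(A,A\otimes A)$. By definition,
$A$ is Calabi--Yau if it has a finite resolution by finitely generated
projective bimodules and the bimodules $E^i$ vanish except for one, which is
isomorphic to $A$. We use the following facts.
\begin{enumerate}[(1)]
\item For $\beta\neq0$, the algebra $A$ is Artin--Schelter regular of
dimension three \cite{KMP}.
\item For such an algebra with two generators of degree one, the minimal free
resolution of $\K$ has four terms, with generators in degrees $0$; $1,1$;
$3,3$; and $4$ \cite{AS}. The same then holds for the minimal bimodule
resolution of $A$, since tensoring it with $\K$ on one side gives that of
$\K$.
\item For an Artin--Schelter regular algebra of dimension three, $E^i=0$
whenever $i\neq3$ \cite[Lemma~1.2]{RRZ}.
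\end{enumerate}
It remains to decide when $E^3\cong A$.

\begin{proposition}\label{prop:CY}
Let $\nu=\varphi_{-\beta,-1/\beta}$, and let ${}^\nu\!A$ be $A$ with its left
action twisted by $\nu$. Then $E^3\cong{}^\nu\!A$. Consequently $A$ is
Calabi--Yau if and only if $\beta=-1$.
\end{proposition}

\begin{proof}
Let $A[s]A$ denote the free bimodule on a symbol $[s]$. The minimal
resolution of $A$ is
\begin{align*}
0\to A\otimes A\xrightarrow{\partial_3}A[r_1]A\oplus A[r_2]A
\xrightarrow{\partial_2}A[x]A\oplus A[y]A\to A\otimes A\to A\to0 .
\end{align*}
As for any presentation, $\partial_2[r_i]=\delta(r_i)$, where $\delta$ is the
derivation from $\K\langle x,y\rangle$ to $A[x]A\oplus A[y]A$ with
$\delta(x)=[x]$ and $\delta(y)=[y]$. By (2), $\ker\partial_2$ is freely
generated by any of its nonzero elements of degree four. In the free algebra
\begin{align*}
r_1x+\beta xr_1=yr_2+\beta r_2y ,
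\end{align*}
both sides being $y^2x^2-\alpha yxyx-\alpha\beta xyxy-\beta^2x^2y^2$. Apply
$\delta$ and use that $r_1=r_2=0$ in $A$. This shows that we may take
\begin{align*}
\partial_3(1\otimes1)=[r_1]x+\beta x[r_1]-y[r_2]-\beta[r_2]y .
\end{align*}
The cokernel $E^3$ of the dual of $\partial_3$ is therefore $A\otimes A$
modulo the relations
\begin{align*}
u\otimes vx=\nu(x)u\otimes v,\qquad u\otimes vy=\nu(y)u\otimes v
\qquad(u,v\in A),
\end{align*}
with $A$ acting on the left of $v$ and on the right of $u$. After the two
factors are exchanged, these are the relations defining
$A\otimes_A{}^\nu\!A\cong{}^\nu\!A$.

A bimodule isomorphism $A\to{}^\nu\!A$ is left multiplication by a unit $s$
such that $su=\nu(u)s$ for all $u\in A$. The units of the connected graded
domain $A$ are constants. So such an isomorphism exists exactly when $\nu$ is
the identity, that is, when $\omega_1\omega_2=-\beta=1$.
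\end{proof}

This completes the proof of Theorem~A.

\end{document}
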